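\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ho}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\sloppy
\title[Ordering of attraction sets]{Ordering of attraction sets in Cauchy--de Branges spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abakumov, Baranov and Belov proved that if the zeros of the Cauchy transforms
of a discrete measure with power separated support are localized near that
support, then the parts of the support which attract zeros form a chain modulo
finite sets. We give a short proof based on the Baire theorem and the maximum
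principle. It needs neither the separation hypothesis nor the theory of entire
functions of finite order. The same method gives their equivalent forms of the
localization property.
\end{abstract}

\maketitle

\section{Introduction and main results}

When the masses of a discrete measure decay very fast, the zeros of its Cauchy
transforms may be forced to stay close to the atoms. This phenomenon was
investigated by E.~Abakumov, A.~Baranov and Yu.~Belov, first on the real line
\cite{real} and then in the plane \cite{abb}. The central result of \cite{abb}
is an ordering theorem for the sets of atoms which attract the zeros. The aim
of this note is to give a simpler proof of it.

\subsection{Cauchy--de Branges spaces}
Let $T=\{t_n\}_{n\in\NN}\subset\CC$ consist of distinct points tending to
infinity, and let $\mu=\sum_n\mu_n\delta_{t_n}$, where $\mu_n>0$ and
$\sum_n\mu_n/(1+|t_n|^2)<\infty$. Fix an entire function $A$ with simple zeros
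on $T$ and no other zeros. The {\it Cauchy--de Branges space}
$\ho=\ho(T,A,\mu)$ is the Hilbert space of entire functions
$$
F=Af,\qquad f(z)=\sum_n\frac{a_n\mu_n^{1/2}}{z-t_n},\qquad
\|F\|:=\|\{a_n\}\|_{\ell^2}<\infty .
$$
These spaces go back to Yu.~Belov, T.~Mengestie and K.~Seip \cite{bms}; see
also \cite{krein,bar}.

We need three facts, all immediate from the definition. First, by the
Cauchy--Schwarz inequality, convergence in $\ho$ implies locally uniform
convergence. Second,
\begin{equation}
\label{norm}
\|F\|^2=\sum_n\frac{|F(t_n)|^2}{\mu_n|A'(t_n)|^2}.
\end{equation}
We use this formula to define $\|\cdot\|$ for arbitrary functions on $T$.
Third, $\ho$ has the {\it division property}: if $F\in\ho$ and $F(w)=0$, then
$$
F_w(z):=\frac{F(z)}{z-w}
$$
belongs to $\ho$. Indeed, $f$ is then analytic at $w$, $f(w)=0$ unless
$w\in T$, and
$$
\frac{f(z)}{z-w}=\frac{f(w)}{z-w}
+\sum_{t_n\ne w}\frac{a_n\mu_n^{1/2}}{(t_n-w)(z-t_n)}.
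$$

\subsection{Localization and attraction sets}
We write $D(z,r)=\{\zeta:|\zeta-z|<r\}$ and count zeros with multiplicities.

\begin{definition}
Pairwise disjoint discs $D_n=D(t_n,r_n)$ with $r_n\to0$ form a localizing
family for $\ho$ if every nonzero $F\in\ho$ has only finitely many zeros
outside $\bigcup_nD_n$. The attraction set of such an $F$ is
$$
T_F=\{t_n:\ F\text{ has a zero in }D_n\}.
$$
\end{definition}

The {\it localization property} of \cite{abb} means that there is a localizing
family such that, in addition, each nonzero $F\in\ho$ has at most one zero in
$D_n$ for all large $n$. We will see in Lemma \ref{shrink} that this addition
holds automatically, and that, up to a finite set, $T_F$ does not depend on the
family. In \cite{abb} it is also assumed that $A$ has finite order and that $T$
is {\it power separated}: for some $C,N>0$,
\begin{equation}
\label{sep}
|t_n|\ge2,\qquad |t_n-t_m|\ge C|t_n|^{-N},\quad m\ne n.
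\end{equation}
We prove the ordering theorem \cite[Theorem 1.3]{abb} without these
assumptions.

\begin{theorem}
\label{ordering}
Suppose that $\ho$ has a localizing family. Then for any nonzero $F,G\in\ho$ at
least one of the sets $T_F\setminus T_G$ and $T_G\setminus T_F$ is finite. In
particular, the attraction sets of a space with the localization property are
totally ordered by inclusion modulo finite sets.
\end{theorem}

The whole proof is contained in Sections \ref{dom} and \ref{ord}. In Section
\ref{equiv} we also recover \cite[Theorem 1.1]{abb}, which is no longer needed
for the ordering.

\begin{theorem}
\label{local}
If $T$ satisfies \eqref{sep}, then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\ho$ has the localization property\textup;
\item[(ii)] some unbounded set $S\subset\CC$ contains only finitely many zeros
of each nonzero $F\in\ho$\textup;
\item[(iii)] for every $M>0$, each nonzero $F\in\ho$ has only finitely many
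zeros outside $\bigcup_nD(t_n,|t_n|^{-M})$\textup;
\item[(iv)] each nonzero $F\in\ho$ has only finitely many multiple zeros.
\end{enumerate}
\end{theorem}

The results of \cite{abb} on density of polynomials and on localization of
type $2$ are not discussed here.

\subsection{Relation to earlier work}
For real power separated $T$, two proofs of Theorem \ref{ordering} appear in
\cite{real}. They rest, respectively, on de Branges' ordering theorem and on
his lemma of Phragm\'en--Lindel\"of type \cite{br}. For complex $T$ the only
proof known to us is that of \cite{abb}. It uses Theorem \ref{local} and a
criterion for membership in $\ho$ \cite[Theorem 2.6]{krein} to move the zeros
of $F$ and $G$ onto $T$. It then compares the Hadamard factorizations of the
functions $F-\alpha G$ in a five-step argument, and ends with a construction
involving lacunary products.

Our proof uses none of these tools. We observe that every subspace of $\ho$
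contains a function which dominates the whole subspace outside the discs (Lemma
\ref{baire}), and we apply this twice. The first application shows that
division by a distant zero produces a function of large norm. The second shows
that any two functions are comparable outside the discs. The maximum principle
then finishes the proof.

The idea of contradicting localization by removing zeros of one function at
places where it is controlled by the other is taken from \cite{real,abb}. So is
the idea of moving zeros in Section \ref{equiv}. The category argument is
modelled on the usual proof of the Banach--Steinhaus theorem; for a related
rigidity phenomenon in Banach spaces see V.~Fonf and C.~Zanco \cite{fz}.
Subspaces defined by majorization on a set, like the one in Proposition
\ref{key}, were studied in de Branges spaces by A.~Baranov and H.~Woracek
\cite{bw}. No result of these papers is used below.
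\bigskip

\section{Dominant functions}
\label{dom}

Fix a localizing family $\{D_n\}$ and put
$$
E=\CC\setminus\bigcup_nD_n,\qquad E_R=\{z\in E:|z|>R\},\qquad
\delta(w)=\dist(w,E).
$$
The set $E$ is closed and contains all the circles $\partial D_n$. Hence
$\delta(w)=\dist(w,\partial D_n)$ for $w\in D_n$, and $\delta$ is bounded. Each
circle $\partial D_n$ meets the other closed discs in at most finitely many
points, so the open set
$\Omega_R=\{|z|>R\}\setminus\bigcup_n\overline{D_n}$ is dense in $E_R$.

By a {\it subspace} we mean a linear subspace of $\ho$, not necessarily closed.
A subspace $X$ is {\it division-invariant} if $U_a\in X$ whenever $U\in X$ and
$U(a)=0$.

\begin{lemma}
\label{baire}
For every subspace $X\ne\{0\}$ there exist $H\in X$ and $R>0$ such that $H$ has
no zeros in $E_R$ and
\begin{equation}
\label{domin}
|U(z)|\le\|U\|\,|H(z)|,\qquad U\in X,\ \ z\in E_R.
\end{equation}
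\end{lemma}

\begin{proof}
Let $Y_R$ be the set of functions in the closure $\overline X$ which have no
zeros in $\Omega_R$. The sets $Y_R\cup\{0\}$, $R\in\NN$, cover $\overline X$,
and they are closed by the Hurwitz theorem. By the Baire theorem, some $Y_R$
contains a closed ball of $\overline X$. We may take its center $H$ in $X$ and,
after scaling, its radius equal to $1$.

Let $U\in X$, $\|U\|=1$. None of the functions $H-\lambda U$, $|\lambda|\le1$,
has a zero in $\Omega_R$, which means that $|U|<|H|$ in $\Omega_R$. This gives
\eqref{domin} by continuity. Since $H$ has finitely many zeros in $E$, it
remains to increase $R$.
\end{proof}

\begin{lemma}
\label{div}
Let $F\in\ho\setminus\{0\}$ and $M\in\NN$. Then $\delta(w)\|F_w\|>|w|^M$ for
all but finitely many zeros $w$ of $F$.
\end{lemma}

\begin{proof}
Suppose that the inequality fails on an infinite set $W$ of zeros. For an
integer $m\ge-1$, let $X_m$ be the subspace of those $U\in\ho$ which vanish at
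all but finitely many points of $W$ and satisfy
$$
\delta(w)\|U_w\|=O(|w|^m),\qquad w\to\infty,\ \ w\in W.
$$
If $m\ge0$, $U\in X_m$ and $U(a)=0$, then $U_a\in X_{m-1}$, because
$$
(U_a)_w=\frac{U_w-U_a}{w-a}.
$$
In particular, $X_{-1}$ is division-invariant, being contained in $X_0$.
Dividing $F\in X_M$ by $M+1$ linear factors, we see that $X_{-1}\ne\{0\}$.

Take $H$ and $R$ from Lemma \ref{baire} for $X=X_{-1}$. Let $w\in W$ be large,
and let $s$ be a point of $E$ nearest to $w$. Then $H_w\in X_{-1}$ and
$s\in E_R$, so
$$
0<|H(s)|=\delta(w)|H_w(s)|\le\delta(w)\|H_w\|\,|H(s)|.
$$
Thus $1\le\delta(w)\|H_w\|=O(|w|^{-1})$, a contradiction.
\end{proof}
\bigskip

\section{Ordering of attraction sets}
\label{ord}

\subsection{Key proposition}
We first compare the sizes of two functions outside the discs.

\begin{proposition}
\label{key}
Let $F,G\in\ho\setminus\{0\}$. Then $|F|=O(|G|)$ or $|G|=O(|F|)$ as
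$z\to\infty$ in $E$.
\end{proposition}

\begin{proof}
Take $H$ and $R$ from Lemma \ref{baire} for the division-invariant subspace
$$
X=\{U\in\ho:\ |U|=O(|F|+|G|)\text{ as }z\to\infty\text{ in }E\}.
$$
It suffices to show that, for each $U\in X$, the quotient $U/H$ has a finite
limit as $z\to\infty$ in $E$. Indeed, since $H\in X$, the limits of $F/H$ and
$G/H$ cannot both be zero.

Let $U\in X$, $\|U\|=1$. For $\rho>R$, let $B$ be the union of $D(0,\rho)$ and
all the discs $D_n$ which meet it. This is a bounded open set, and
$\partial B\subset E\cap\{|z|\ge\rho\}$. Let $q$ be the sum of the principal
parts of $U/H$ at its poles in $B$, plus a constant chosen so that
$$
\psi=U/H-q
$$
vanishes at $0$. The function $\psi H=U-qH$ belongs to $X$ by division
invariance. Put $K=\|\psi H\|$. By \eqref{domin},
\begin{equation}
\label{approx}
|\psi|\le K\quad\text{and}\quad|q|\le K+1\qquad\text{on }E_R.
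\end{equation}
We claim that $K\to0$ as $\rho\to\infty$.

Put $\chi_\rho(z)=\min(1,|z|/\rho)$. The functions $\psi$ and $\psi/z$ are
analytic on $\overline B$, so the maximum principle gives
$|\psi|\le K\chi_\rho$ in $B$. If $t_n\notin B$, then $\chi_\rho(t_n)=1$ and
$\overline{D_n}$ does not meet $B$. In this case $q$ is analytic on
$\overline{D_n}$ and $\partial D_n\subset E_R$, whence $|q(t_n)|\le K+1$.
Therefore, at every point of $T$,
$$
|\psi H|=|U-qH|\le\chi_\rho|U|+(K+1)\chi_\rho|H|,
$$
and \eqref{norm} yields
$$
K\le\|\chi_\rho U\|+(K+1)\|\chi_\rho H\|.
$$
Both norms on the right tend to zero as $\rho\to\infty$, by dominated
convergence. This proves the claim.

By \eqref{approx}, $U/H$ is thus the uniform limit on $E_R$ of the rational
functions $q$. Each of them has a finite limit at infinity, and hence so does
$U/H$ along $E$.
\end{proof}

\subsection{End of the proof of Theorem \ref{ordering}}
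By Proposition \ref{key}, we may assume that $|F|\le C|G|$ on $\partial D_n$
for some $C$ and all large $n$. Let $t_n\in T_F\setminus T_G$ with $n$ large.
Then $F$ has a zero $w\in D_n$, while $G$ has no zeros in $\overline{D_n}$.

Outside $D_n$ we have $|z-w|\ge\delta(w)$, and so $\delta(w)|F_w|\le|F|$. In
particular, $\delta(w)|F_w|\le C|G|$ on $\partial D_n$. By the maximum
principle for $F_w/G$, the last inequality holds in $D_n$ as well. Hence, by
\eqref{norm},
$$
\delta(w)\|F_w\|\le\|F\|+C\|G\|.
$$
By Lemma \ref{div}, only finitely many zeros $w$ of $F$ satisfy this bound.
Thus $T_F\setminus T_G$ is finite.
\qed
\bigskip

\section{Equivalent forms of localization}
\label{equiv}

\subsection{Zeros inside the discs}
The next lemma justifies the remarks made after the definition of attraction
sets.

\begin{lemma}
\label{shrink}
Let $\{D_n\}$ be a localizing family, $F\in\ho\setminus\{0\}$ and $M\in\NN$.
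Then, for all large $n$,
\begin{enumerate}
\item[(a)] every zero $w\in D_n$ of $F$ satisfies $|w-t_n|<r_n|t_n|^{-M}$ and
is closer to $t_n$ than to any other point of $T$\textup;
\item[(b)] $F$ has at most one zero in $D_n$.
\end{enumerate}
\end{lemma}

By (a), $T_F$ coincides, up to a finite set, with the set of points of $T$
nearest to the zeros of $F$. So all localizing families give the same
attraction sets. Under \eqref{sep} these families include the discs
$D(t_n,|t_n|^{-M})$ with large $M$, which are used in \cite{abb}.

\begin{proof}
(a) By \eqref{norm}, $\dist(w,T)\|F_w\|\le\|F\|$. For large $n$, Lemma
\ref{div} therefore gives
$$
\dist(w,T)\le\|F\|\,|w|^{-M-1}\delta(w)<|t_n|^{-M}\delta(w).
$$
It remains to note that $\delta(w)\le r_n$ and that $|w-t_m|\ge\delta(w)$ for
$m\ne n$.

(b) Suppose that $F$ has two zeros $u_n,v_n\in D_n$ for each $n$ in an infinite
set $J$. By (a), we may assume that $u_n,v_n\in D(t_n,r_n/2)$. Then the
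functions
$$
q_n(z)=\frac{r_n(z-t_n)}{(z-u_n)(z-v_n)}
$$
satisfy $|q_n|\ge4/9$ on $\partial D_n$ and $|q_n(z)|\le4r_n/|z-t_n|\le4$
outside $D_n$. Let $X$ consist of the functions in $\ho$ which are divisible by
$(z-u_n)(z-v_n)$ for all large $n\in J$, and take $H$ from Lemma \ref{baire}.
For large $n\in J$, the function $q_nH$ belongs to $X$ (expand $q_n$ in partial
fractions) and vanishes at $t_n$. Hence $\|q_nH\|\to0$ by dominated
convergence. But \eqref{domin}, applied on $\partial D_n$, gives
$\|q_nH\|\ge4/9$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
Condition (i) implies (iv), and it implies (ii) with $S=E$.
\medskip

{\bf (iii) $\Longrightarrow$ (i).} By \eqref{sep}, the discs
$D(t_n,|t_n|^{-M})$ are disjoint when $M$ is large. They form a localizing
family by (iii), and Lemma \ref{shrink}(b) applies.
\medskip

{\bf (ii) or (iv) $\Longrightarrow$ (iii).} Suppose that (iii) fails. Then, for
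some $M\in\NN$, a nonzero $F\in\ho$ has an infinite set $W$ of zeros such that
$|t-w|\ge|t|^{-M}$ for all $t\in T$ and $w\in W$. Given any unbounded set $S$,
we will find a nonzero function in $\ho$ with infinitely many multiple zeros in
$S$. Thus both (ii) and (iv) fail.

Let $Y$ consist of those $U\in\ho$ which vanish at all but finitely many points
of $W$ and satisfy $\|z^{M+1}U\|<\infty$. This subspace is division-invariant.
Dividing $F$ by $M+1$ linear factors, we obtain a nonzero $U^{(0)}\in Y$. Since
$|t/(t-w)|\le|t|^{M+1}$ for $t\in T$ and $w\in W$, dominated convergence gives,
for each $U\in Y$,
$$
\Big\|\frac{U}{1-z/w}-U\Big\|=\Big\|\frac{zU}{z-w}\Big\|\to0,
\qquad w\to\infty,\ \ w\in W.
$$
Choose successively $w\in W$, $w'\in W\setminus\{w\}$ and $s\in S$ of
sufficiently large modulus. Then the function
$$
\frac{(1-z/s)^2}{(1-z/w)(1-z/w')}\,U
$$
is as close to $U$ in norm as we wish. It lies in $Y$, being a linear
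combination of $U$, $U_w$ and $U_{w'}$. It has a multiple zero at $s$ and
retains any prescribed finite collection of zeros of $U$.

Iterating, we obtain distinct points $s_k\in S$ and functions $U^{(k)}\in Y$
such that $U^{(k)}$ has multiple zeros at $s_1,\dots,s_k$ and
$\|U^{(k)}-U^{(k-1)}\|\le3^{-k}\|U^{(0)}\|$. The limit of $U^{(k)}$ in $\ho$ is
nonzero and has a multiple zero at every $s_k$.
\qed

\end{document}
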